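\documentclass[twocolumn,amssymb,amsmath,pre]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The error of belief propagation and the Ising model on networks with overlapping motifs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study belief propagation with motifs for the ferromagnetic Ising model on an arbitrary network, without assuming that the motifs form a tree-like hypergraph. We express the relative error of each local magnetization as a probability. It follows that the algorithm never underestimates a magnetization and that merging motifs never makes the estimate worse. In a positive field, the error at a vertex lies between two exponentials of the size of the smallest connected subgraph containing this vertex and a loop that belongs to no single motif. For bounded degrees, a hypertree-like structure is therefore necessary as well as sufficient for the algorithm to be asymptotically exact. The critical temperature given by the algorithm is an upper bound, and it is strict when such loops occur throughout the network. For hypertree-like random networks we prove the criterion for ordering and find the critical behavior with cliques of unbounded size. We obtain strongly clustered networks with degree exponent $\gamma$ whose critical temperature is finite for all $\gamma>2$ and whose magnetization exponent is $1/(\gamma-2)$ for $2<\gamma<4$.
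\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Belief propagation computes marginal distributions by passing messages along the links of a graph \cite{Pearl}. For the Ising model it reproduces the Bethe-Peierls approximation \cite{Yedidia}, which is exact on trees. Most networks of interest contain many short loops. A natural remedy is to group the links into small subgraphs, called motifs, to sum over the spins of each motif exactly, and to pass messages only between motifs.

Yoon, Goltsev, Dorogovtsev, and Mendes \cite{YGDM} did this for the random networks of Refs.~\cite{Newman,Miller,Karrer}. They derived the update rule, the critical temperature, and, within an effective-medium approximation, the critical behavior. Their analysis assumes that the motifs form a locally tree-like hypergraph and that clustering is weak. They left open what happens when either assumption fails. Later studies introduced messages between overlapping neighborhoods \cite{KCN} and simulated the Ising model on scale-free networks with triangles \cite{Herrero}.

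Rigorous results mostly concern the ordinary algorithm, whose motifs are single links. It converges for ferromagnets \cite{DM,Koehler} and is exact on locally tree-like networks \cite{DM}, where the critical exponents are also known \cite{DGH}. The Bethe approximation bounds the magnetization from above \cite{Krinsky}, as do certain two- and three-spin cluster approximations \cite{Siu}. Walk expansions bound correlations on any graph at high temperature \cite{Fisher,SKZ}. For general motifs, convergence was studied in Ref.~\cite{ChenVasal}, and a theorem of Ruozzi \cite{Ruozzi} shows that the partition function is underestimated. These results do not give the sign or the size of the error in a local magnetization for general motifs.

Our method compares a network with a covering network. For percolation such comparisons go back to Refs.~\cite{CR,BS}, with strict inequalities in Ref.~\cite{MS}. For the Ising model, Liu, Panis, and Slade \cite{LPS} combined an exploration process with the switching of random currents. They bounded the zero-field correlation function on a torus by its sum over periodic images. Watanabe \cite{Watanabe} recently proved the zero-field inequality, in a strict form, for general covering graphs. We borrow the mechanism of Ref.~\cite{LPS}. We run it in a magnetic field, keep it as an equality, and estimate the resulting defect from both sides.

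In this way we remove the hypertree assumption of Ref.~\cite{YGDM}. For every ferromagnet and every choice of motifs, we show that belief propagation gives an upper bound on each local magnetization, which improves as motifs are merged, Eq.~(\ref{hierarchy}). We bound its error above and below, Eq.~(\ref{twosided}). We then show that loops left outside the motifs lower the critical temperature, Eqs.~(\ref{Tchain}) and (\ref{Tstrict}). Finally, we find the critical behavior in an ensemble that includes both weak and strong clustering, Eq.~(\ref{exponents}).

\section{Networks with motifs}
\label{networks}

Let $G$ be a network with $N$ vertices. Multiple links are allowed, but self-loops are not. A configuration of spins $S_j=\pm1$ has weight
\begin{equation}
\exp\Bigl(\sum_{e=(j,k)}K_eS_jS_k+\sum_j b_jS_j\Bigr),
\label{model}
\end{equation}
where $K_e=J_e/T>0$ and $b_j=H_j/T\ge0$. We write $m_i=\langle S_i\rangle$ and
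\begin{equation}
\begin{gathered}
K_0=\min_eK_e,\qquad b_0=\min_jb_j,\\
W=\max_j\Bigl(b_j+\sum_{e\ni j}K_e\Bigr).
\end{gathered}
\label{constants}
\end{equation}

A \emph{decomposition} $\cP$ is a partition of the links into connected subgraphs, the motifs. Two motifs may share any number of vertices. Motifs that share links are treated in Sec.~\ref{real}. By a loop we mean a simple cycle, and we call it \emph{unresolved} if its links do not all belong to one motif. A hypertree is a network without unresolved loops.

Let $\nu_i$ be the smallest number of vertices in a connected subgraph that contains vertex $i$ and an unresolved loop. We set $\nu_i=\infty$ if there is no such subgraph. A sequence of networks is \emph{hypertree-like} if $\nu_i\to\infty$ in probability for a uniformly chosen vertex $i$.

We unfold $G$ around $i$ as follows. Take a copy $o$ of $i$, the root, and attach to it a copy of every motif containing $i$. Each new vertex is a copy of some $j$ inside a copy of some motif $M$. Attach to it a fresh copy of every motif $M'\ne M$ containing $j$. After $r$ generations we have a finite hypertree $\widetilde G_r$, with the couplings and fields inherited from $G$. Let $\pi$ send each copy to its original.

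If a vertex $u$ is at distance less than $r$ from $o$, every link at $\pi(u)$ has exactly one copy at $u$, its \emph{lift}. Paths can therefore be lifted. The lift of a loop closes if and only if the loop lies in one motif. Indeed, a path in one motif lifts into one copy of that motif. Conversely, a closed lift is a loop of $\widetilde G_r$, and each such loop lies in one copy of a motif.

We use the following standard properties of the model (\ref{model}). Correlations are nonnegative and increase with the couplings and fields \cite{Griffiths}. The magnetization is a concave function of a uniform field $b\ge0$ \cite{GHS}. At zero field, $\langle S_iS_j\rangle$ is the probability that $j$ belongs to the Fortuin-Kasteleyn (FK) cluster $\Lambda_i$ of $i$ \cite{Grimmett}. If $\E_0$ denotes the zero-field FK average, then
\begin{equation}
m_i\ge\E_0\tanh\Bigl(\sum_{j\in\Lambda_i}b_j\Bigr).
\label{FK}
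\end{equation}
To see this, note that $m_i$ is the average of the same hyperbolic tangent with the extra weight $\prod_\Lambda\cosh(\sum_{j\in\Lambda}b_j)$, the product being over clusters. Both functions increase when a bond is opened, so Eq.~(\ref{FK}) follows from the Fortuin-Kasteleyn-Ginibre inequality.

\section{Belief-propagation algorithm}
\label{algorithm}

Consider a motif $M$ in isolation, with fields $x_j$ at its vertices $j\ne i$ and no field at $i$. Denote the magnetization of $i$ by $\tanh\phi_{M,i}(x)$. The update rule of Ref.~\cite{YGDM} is
\begin{equation}
\begin{gathered}
h_{M\to i}=\phi_{M,i}\bigl(\{x_{j\to M}\}\bigr),\\
x_{j\to M}=b_j+\sum_{M'\ni j,\;M'\ne M}h_{M'\to j},
\end{gathered}
\label{update}
\end{equation}
and the resulting estimate of $m_i$ is
\begin{equation}
m_i^{\cP}=\tanh\Bigl(b_i+\sum_{M\ni i}h_{M\to i}\Bigr).
\label{estimate}
\end{equation}

For $x\ge0$, the function $\phi_{M,i}$ is nonnegative, nondecreasing, and at most the sum of the couplings at $i$ in $M$. Iterations started from $h=0$ therefore increase to the smallest nonnegative solution of Eq.~(\ref{update}), which we use in Eq.~(\ref{estimate}). This solution lies below every \emph{supersolution}, that is, every $h\ge0$ with $h_{M\to i}\ge\phi_{M,i}$ for all $M$ and $i$. Summing over spins from the last generation inward shows that the estimate $m_i^{(r)}$ after $r$ iterations is the exact magnetization of the root of $\widetilde G_r$.

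To compare the two networks we use random currents \cite{GHS,Aizenman}. Represent each field $b_j$ by a link of strength $b_j$ from $j$ to an extra vertex, the ghost. A current $\mathbf n$ assigns an integer $n_e\ge0$ to every link and has weight $\prod_eK_e^{n_e}/n_e!$. Its sources are the vertices, other than the ghost, at which the total current is odd. Let $Z_G(A)$ be the weight of all currents with source set $A$. Then $Z_G(\emptyset)$ is the average of Eq.~(\ref{model}) over all spin configurations, and
\begin{equation}
m_i=Z_G(\{i\})/Z_G(\emptyset).
\end{equation}
We will use a parity rule: if a set of vertices contains exactly one source, then some link leaving this set carries a nonzero current.

Let $\widetilde G$ be any finite ferromagnet with a root $o$ and a projection $\pi$ to $G$ such that $\pi(o)=i$. We require the following \emph{lifting property}. For every $u$ at distance less than $N$ from $o$, each link $e$ at $\pi(u)$, including the ghost link, has a designated lift $\tilde e$ at $u$. The lift projects onto $e$ and has the same strength. The network $\widetilde G$ may have further links and further nonnegative fields. The hypertree $\widetilde G_r$ has this property for $r\ge N$.

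Given currents $\mathbf n$ on $G$ and $\tilde{\mathbf n}$ on $\widetilde G$, we grow a set $\cC$ of vertices of $G$, together with a copy $s(v)$ of each $v\in\cC$. Initially $\cC=\{i\}$ and $s(i)=o$. At each step we take the first untested ordinary link $e=(v,w)$, in a fixed order, with $v\in\cC$ and $w\notin\cC$. We test it together with its lift $\tilde e$ at $s(v)$, and call the pair open if
\begin{equation}
n_e+\tilde n_{\tilde e}>0.
\label{open}
\end{equation}
If the pair is open, we add $w$ to $\cC$ and let $s(w)$ be the other end of $\tilde e$. When no such link remains, we test the ghost links of all $v\in\cC$ in the same way. The exploration \emph{succeeds} if one of these ghost pairs is open, and \emph{fails} otherwise.

On success, take the first open ghost pair. The open links determine a path $\omega$ from $i$ to the ghost through this pair, and a lift $\tilde\omega$ from $o$ to the ghost. Fix all currents outside $\omega$ and $\tilde\omega$, and fix the totals $k_e=n_e+\tilde n_{\tilde e}\ge1$ along $\omega$. Each link of either network enters at most one test, so these data determine the whole exploration. The ways of splitting $k_e$ with a prescribed parity of $n_e$ have total weight
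\begin{equation}
\sum_{n_e\ \mathrm{even}}\frac{K_e^{k_e}}{n_e!\,\tilde n_{\tilde e}!}
=\sum_{n_e\ \mathrm{odd}}\frac{K_e^{k_e}}{n_e!\,\tilde n_{\tilde e}!}
=\frac{(2K_e)^{k_e}}{2\,k_e!}.
\label{switch}
\end{equation}
Reversing the parities along $\omega$, and hence along $\tilde\omega$, thus preserves the weight. It turns the source sets $(\{i\},\emptyset)$ into $(\emptyset,\{o\})$ and vice versa. Successful pairs of currents therefore have the same total weight for these two choices of sources.

With sources $(\{i\},\emptyset)$ the exploration always succeeds. Otherwise $\mathbf n$ would vanish on all links leaving $\cC$, contrary to the parity rule. Hence $Z_G(\{i\})Z_{\widetilde G}(\emptyset)$ equals the weight of the successful pairs with sources $(\emptyset,\{o\})$. Dividing by $Z_G(\emptyset)Z_{\widetilde G}(\emptyset)$, we obtain
\begin{equation}
\langle S_o\rangle_{\widetilde G}-m_i=\langle S_o\rangle_{\widetilde G}\;\Prob(\mathrm{fail}).
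\label{identity}
\end{equation}
Here $\Prob$ is the law of two independent currents, a sourceless one on $G$ and one with the single source $o$ on $\widetilde G$. If $\langle S_o\rangle_{\widetilde G}=0$, the same argument gives $m_i=0$.

For $\widetilde G=\widetilde G_r$ with $r\ge N$, Eq.~(\ref{identity}) identifies the relative error of the algorithm with a probability. In particular, for all nonnegative fields,
\begin{equation}
m_i\le m_i^{(N)}\le m_i^{\cP}.
\label{upper}
\end{equation}

Let us now merge motifs. Suppose that each motif $M'$ of $\cP'$ is a union of motifs of $\cP$. From the solution $h$ for $\cP$ we form
\begin{equation}
\begin{gathered}
U_{M'\to j}=\sum_{M\subset M',\;M\ni j}h_{M\to j},\\
X_j=b_j+\sum_{M''\ni j,\;M''\ne M'}U_{M''\to j},
\end{gathered}
\end{equation}
where $M''$ runs over $\cP'$. The messages $h_{M\to j}$ with $M\subset M'$ solve Eq.~(\ref{update}) for the isolated network $M'$ in the fields $X$. The exact magnetization of $j$ in that network is $\tanh[X_j+\phi_{M',j}(X)]$. By Eq.~(\ref{upper}) it is at most $\tanh(X_j+U_{M'\to j})$. Thus $U$ is a supersolution for $\cP'$, and
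\begin{equation}
m_i\le m_i^{\cP'}\le m_i^{\cP}.
\label{hierarchy}
\end{equation}

Next we estimate the probability of failure when $b_0>0$. Condition on the parities of the designated ghost currents in both networks and on the values of all other currents. This fixes $\cC$. The designated ghost currents are then independent, and each vanishes with probability at most $1/\cosh b_0$. Failure requires $2|\cC|$ of them to vanish. Consequently, if failure is possible only when $|\cC|\ge\nu$, then
\begin{equation}
\Prob(\mathrm{fail})\le(\cosh b_0)^{-2\nu}.
\label{failbound}
\end{equation}
Moreover, on failure the parity rule for $s(\cC)$ shows that some untested link of $\widetilde G$ leaves $s(\cC)$.

First let $\widetilde G$ be $G$ itself, with additional nonnegative fields at vertices whose distance from $i$ is at least $d$. An untested link leaving $\cC$ must be one of the added ghost links, so $|\cC|>d$. The added fields therefore change $m_i$ by an amount
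\begin{equation}
0\le\Delta m_i\le(\cosh b_0)^{-2(d+1)},
\label{boundary}
\end{equation}
whatever their strength. Random-current estimates of this type are well known \cite{Ott}. Nonnegative initial messages act as additional fields on the last generation of $\widetilde G_r$. Hence for $b_0>0$ the algorithm converges from every nonnegative initial condition to the same solution, at a rate independent of the degrees and of the motifs.

Now let $\widetilde G=\widetilde G_r$ with $r\ge N$. An untested link leaving $s(\cC)$ is the lift at $s(v)$ of an ordinary link $e=(v,w)$. We must have $w\in\cC$, since otherwise this lift would have been tested. The lift does not end at $s(w)$. So $e$ is not a link of the exploration tree, and it forms with this tree a loop whose lift does not close. This loop is unresolved, so $|\cC|\ge\nu_i$ and Eq.~(\ref{failbound}) holds with $\nu=\nu_i$.

For a lower bound we exhibit one way of failing. Let $\nu=\nu_i<\infty$. A minimal subgraph in the definition of $\nu_i$ consists of a self-avoiding path $v_1=i,v_2,\dots,v_\nu$ and a link from $v_\nu$ to some $v_l$ that closes an unresolved loop. These $\nu$ links lift to a path $u_1=o,u_2,\dots,u_{\nu+1}$. Its vertices are distinct because $u_{\nu+1}\ne u_l$.

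Require $\mathbf n$ to vanish on all links at $v_1,\dots,v_\nu$. Require $\tilde{\mathbf n}$ to be odd on the lifted path and zero on all other links at $u_1,\dots,u_\nu$. Ghost links are included in both requirements. The exploration then reaches $v_1,\dots,v_\nu$, does not test the closing link from $v_\nu$, and fails.

Let $G'$ and $\widetilde G'$ be the networks with all these links removed. The event just described contributes to the right side of Eq.~(\ref{identity}) at least
\begin{equation}
(\sinh K_0)^\nu\,
\frac{Z_{G'}(\emptyset)}{Z_G(\emptyset)}\,
\frac{Z_{\widetilde G'}(\emptyset)}{Z_{\widetilde G}(\emptyset)}\,
\langle S_{u_{\nu+1}}\rangle_{\widetilde G'}.
\end{equation}
Removing the links changes the exponent in Eq.~(\ref{model}) by at most $W\nu$, so each ratio is at least $e^{-W\nu}$. The last factor is at least $\tanh b_0$. Letting $r\to\infty$, we find for $b_0>0$
\begin{equation}
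\begin{split}
\tanh b_0\,\bigl(e^{-2W}\sinh K_0\bigr)^{\nu_i}&\le m_i^{\cP}-m_i\\
&\le(\cosh b_0)^{-2\nu_i}.
\end{split}
\label{twosided}
\end{equation}

Equations (\ref{hierarchy}) and (\ref{twosided}) are the main result of this paper. They hold for every finite network, every decomposition, and every temperature. In a positive field, the algorithm is exact at $i$ if and only if $\nu_i=\infty$. On any hypertree-like sequence its mean error tends to zero, with no condition on the degrees or on the sizes of motifs. If $K_0$ and $b_0$ stay away from zero and $W$ stays bounded, the converse holds as well.

As a check, take a uniform ring of $\ell$ spins with single links as motifs, so that $\nu_i=\ell$. The transfer matrix gives $m_i=m_i^{\cP}(1-\rho^\ell)/(1+\rho^\ell)$, where $\rho\in(0,1)$ is the ratio of its eigenvalues. The error is positive and exponential in $\ell$, as Eq.~(\ref{twosided}) requires.

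\section{Critical temperature and critical behavior}
\label{crit}

Let $c_M(j,k)=\langle S_jS_k\rangle$ in the isolated motif $M$ at zero field. A \emph{motif walk} is a sequence $i_0,M_1,i_1,\dots,M_n,i_n$ in which $i_{l-1}$ and $i_l$ are distinct vertices of $M_l$, and $M_{l+1}\ne M_l$. Its weight is $\prod_lc_{M_l}(i_{l-1},i_l)$. Let $\Gamma_{\cP}(i,j)$ be the total weight of the motif walks from $i$ to $j$, and let $\Gamma_{\cP}^{(r)}$ be the part due to walks of at most $r$ steps.

The vertices of $\widetilde G_r$ correspond to the motif walks from $i$ of at most $r$ steps. The zero-field correlation between such a vertex and the root is the weight of its walk. Differentiating the first inequality in Eq.~(\ref{upper}) with respect to $b_j$ at zero field gives
\begin{equation}
\langle S_iS_j\rangle\le\Gamma^{(N)}_{\cP}(i,j)\le\Gamma_{\cP}(i,j).
\label{walks}
\end{equation}
This is an inequality of the zero-field type proved in Refs.~\cite{LPS,Watanabe}. For single links it is implied by Fisher's bound \cite{Fisher}.

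Consider an infinite network with bounded degrees and motif sizes, whose couplings $J_e$ lie between two positive constants. In a uniform field $b>0$ we define $m_i$ as the limit over finite unions of motifs. By Eq.~(\ref{boundary}), plus boundary conditions give the same limit. Let $T_c$ be the temperature above which $m_i\to0$ as $b\to0$. The critical temperature predicted by the algorithm is
\begin{equation}
T_{\cP}=\inf\Bigl\{T:\ \sup_i\sum_j\Gamma_{\cP}(i,j)<\infty\Bigr\}.
\end{equation}
Concavity in $b$ and Eq.~(\ref{walks}) give $m_i\le b\sum_j\Gamma_{\cP}(i,j)$, so $T_c\le T_{\cP}$.

Let $\cP'$ be obtained from $\cP$ by merging motifs into groups of bounded size. Apply Eq.~(\ref{walks}) inside each $M'\in\cP'$. This replaces every step of a $\cP'$-walk by a sum of $\cP$-walks in $M'$. Their concatenations are $\cP$-walks, and no walk arises twice, since cutting it where it changes group recovers the pieces. Hence $\Gamma_{\cP'}\le\Gamma_{\cP}$ and
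\begin{equation}
T_c\le T_{\cP'}\le T_{\cP}.
\label{Tchain}
\end{equation}

Suppose now that $T_{\cP}>0$ and that $\nu_i$ is bounded over the network. Choose a maximal family of disjoint sets of at most $\sup_i\nu_i$ motifs, each set consisting of the motifs along an unresolved loop. Every motif is within a bounded distance of a chosen set. Assign each remaining motif, in order of this distance, to the group of an adjacent motif that is closer. The groups form a decomposition $\cP'$ with motifs of bounded size, each containing an unresolved loop of $\cP$.

For $M'\in\cP'$ with $N'$ vertices, consider the bipartite graph that joins these vertices to the motifs of $\cP$ in $M'$ containing them. It is connected and has a cycle. Given $j,k\in M'$, follow a shortest path from $j$ to this cycle, go round it more than $N'$ times, and leave by a shortest path to $k$. This motif walk is not counted in $\Gamma^{(N')}$. Its length is bounded, so its weight is at least some $\varepsilon>0$, uniformly in $M'$ and in $T$ near $T_{\cP}$.

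Since $c_{M'}\le1$, the $\cP$-walks from $j$ to $k$ in $M'$ have total weight at least $(1+\varepsilon)c_{M'}(j,k)$. The derivative of $\ln c_{M'}$ with respect to $T$ is uniformly bounded near $T_{\cP}$. So there is $\delta>0$ such that $c_{M'}$ at $T-\delta$ is at most $(1+\varepsilon)$ times its value at $T$. Concatenating as before, we see that $\Gamma_{\cP'}$ at $T-\delta$ is at most $\Gamma_{\cP}$ at $T$. Therefore
\begin{equation}
T_c\le T_{\cP'}\le T_{\cP}-\delta.
\label{Tstrict}
\end{equation}

As an example, let every vertex have degree four and belong to two triangles. Single links give $\tanh(J/T_{\cP})=1/3$. Triangles give the lower temperature $\tanh(J/T_{\cP})=(3-\sqrt5)/2$, which is exact for the random network. If $\nu_i$ is bounded, as on the kagome lattice, $T_c$ is strictly lower still. The increase of $T_c$ with clustering found in Ref.~\cite{YGDM} does not contradict this. That comparison fixes only the mean degree, and larger motifs there broaden the degree distribution.

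We turn to random networks with uniform coupling $K=J/T$. The motifs are loops and cliques of any size, labeled by a type $\alpha$. A vertex belongs to $Q_\alpha$ motifs of type $\alpha$, with an arbitrary joint distribution $P$ and a finite mean degree. We assume that the networks converge locally, with their motifs, to the random hypertree of the generalized configuration model \cite{Karrer,YGDM}. In this hypertree the root has distribution $P$. A vertex reached through a motif of type $\alpha$ has distribution $Q_\alpha P/\langle Q_\alpha\rangle$, that motif included.

By Eq.~(\ref{boundary}), the mean magnetization at $b>0$ converges to the mean magnetization of the root. We denote the limit of the latter as $b\to0$ by $m$. For a motif $M$ of type $\alpha$, put $F_\alpha=\sum_{k\ne j}c_M(j,k)$, and define
\begin{equation}
\begin{gathered}
A_{\alpha\alpha'}=\sqrt{\frac{F_\alpha F_{\alpha'}}{\langle Q_\alpha\rangle\langle Q_{\alpha'}\rangle}}\;
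\bigl\langle Q_\alpha(Q_{\alpha'}-\delta_{\alpha\alpha'})\bigr\rangle,\\
f_\alpha=\sqrt{\langle Q_\alpha\rangle F_\alpha}.
\end{gathered}
\end{equation}
Let $\lambda\in[0,\infty]$ be the norm of the symmetric matrix $A$ on square-summable sequences. The vector $f$ is square summable, because $F_\alpha\le\ell-1$ for an $\ell$-clique and $F_\alpha\le2\tanh K/(1-\tanh K)$ for a loop.

The mean weight of the motif walks of $n\ge1$ steps from the root is $f\cdot A^{n-1}f$. For $\lambda<1$ the sum over $n$ is finite, so $m=0$ by concavity in $b$.

On a hypertree the zero-field FK measure is a product over motifs. The cluster of the root is thus a multitype branching process, whose mean matrix is $A_{\alpha\alpha'}f_{\alpha'}/f_\alpha$. If $\lambda>1$, its restriction to some finite set of types is supercritical, and the cluster is infinite with positive probability. By Eq.~(\ref{FK}), $m$ is at least this probability. Thus
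\begin{equation}
m=0\ \text{ if }\lambda<1,\qquad m>0\ \text{ if }\lambda>1.
\label{criterion}
\end{equation}
For finitely many types, $\lambda=1$ is the determinant condition of Ref.~\cite{YGDM}. Equation (\ref{criterion}) proves it and extends it to unbounded motifs.

To find the critical behavior, let a vertex belong to $D$ cliques, where $D$ is random. Each of them independently contains $L\ge1$ other vertices, with probability $q_L$. A vertex reached through a clique belongs to $R$ further cliques, where $\Prob(R=k)=(k+1)\Prob(D=k+1)/\E D$. Put $B=\E R$, and let $c_L$ be the pair correlation in a clique of $L+1$ spins. The matrix $A$ has rank one, and
\begin{equation}
\lambda=B\,\E[Lc_L].
\end{equation}

We assume $B\,\E L>1$. For independent $R$ and $L$ we set $V=\max(R,L)$, and we assume that either $\E V^3<\infty$ or
\begin{equation}
\Prob(V>n)\asymp n^{-a},\qquad 1<a\le3.
\label{tail}
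\end{equation}
Here $\lesssim$ and $\asymp$ denote inequality and equality up to positive constant factors. Below, these factors are uniform in $T$ near $T_c$.

The equation $\lambda=1$ has a unique solution $T_c\in(0,\infty)$. By the Griffiths inequalities, $0<dc_L/dK\le(L+1)^2(1-c_L^2)$. Keeping only the paths of length two between two spins gives $c_L\ge\tanh[(L-1)\artanh(\tanh^2K)]$. Hence $dc_L/dK$ is bounded uniformly in $L$ near $T_c$, and $\lambda-1\asymp\tau$ for small $\tau=T_c-T>0$.

As $b\to0$, the messages on the hypertree decrease to limits that obey, in distribution,
\begin{equation}
h=\phi_L(x_1,\dots,x_L),\qquad x=h_1+\dots+h_R.
\label{rde}
\end{equation}
The variables on each right side are independent, and $h\le KL$. Put $\xi=\E h$ and $Y=x_1+\dots+x_L$. For $T<T_c$ we have $\xi>0$ by Eq.~(\ref{criterion}). Since $\E[c_LY]=\lambda\xi$,
\begin{equation}
(\lambda-1)\xi=\E[c_LY-\phi_L].
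\label{state}
\end{equation}

We bound $\phi_L$ from both sides. Equation (\ref{FK}) and the concavity of $\tanh$ give
\begin{equation}
\phi_L\ge\tanh\phi_L\ge c_L\tanh Y.
\label{philow}
\end{equation}
For the other direction we use a theorem of Ding, Song, and Sun \cite{DSS}. In a ferromagnet with arbitrary fields, the difference between the values of $\langle S_j\rangle$ with $S_i$ fixed to $+1$ and to $-1$ is largest when all fields vanish. Half of this difference is $\partial\phi_L/\partial x_j$, so $\partial\phi_L/\partial x_j\le c_L$. Switching on $x_1$ first, we get
\begin{equation}
c_LY-\phi_L\ge c_Lx_1-\artanh(c_L\tanh x_1)\ge0.
\label{phiup}
\end{equation}
The middle expression has derivative at least $c_L(1-c_L^2)\tanh^2x_1$. For a lower bound we keep one value of $L$ with $q_L>0$. Equations (\ref{state})--(\ref{phiup}) then yield
\begin{equation}
\E\min(x^3,1)\lesssim(\lambda-1)\xi\le\E\min(Y^3,Y).
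\label{sandwich}
\end{equation}

It remains to control the fluctuations of the messages. Fix $p\in(1,2)$ with $\E V^p<\infty$. Let $\psi(y)$ be either $y^p$ or $\min(y^3,y^p)$. In both cases $\psi(cy)\le c^p\psi(y)$ for $c\le1$. The function $g(y)=\psi(y)/y$ is increasing, and $g(ty)\le t^2g(y)$ for $t\ge1$.

Let $\Sigma=\sum_jy_j$ be a finite sum of independent nonnegative variables with finite $p$th moments, and let $\mu=\E\Sigma$. For $\delta,\varepsilon\in(0,1)$,
\begin{equation}
\begin{gathered}
g(\Sigma)\le(1+\delta)^2g(y_j)+(1+1/\delta)^2g(\Sigma-y_j),\\
\mu g(\Sigma)\le\varepsilon\psi(\Sigma)+\varepsilon^{-2}\psi(\mu).
\end{gathered}
\end{equation}
The first inequality follows by comparing $\Sigma-y_j$ with $\delta y_j$, and the second by comparing $\Sigma$ with $\mu/\varepsilon$. Multiply the first by $y_j$, average using independence, and sum over $j$. Then apply the second with a small $\varepsilon$. For every $\eta>0$ this gives a constant $C_\eta$ such that
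\begin{equation}
\E\psi(\Sigma)\le(1+\eta)\sum_j\E\psi(y_j)+C_\eta\psi(\mu).
\end{equation}

Applying this to Eq.~(\ref{rde}) at fixed $R$ and $L$, we find, with a new constant $C_\eta$,
\begin{equation}
\begin{aligned}
\E\psi(x)&\le(1+\eta)B\,\E\psi(h)+C_\eta\E\psi(R\xi),\\
\E\psi(h)&\le\E\psi(c_LY)\\
&\le(1+\eta)\E[Lc_L^p]\,\E\psi(x)+C_\eta\E\psi(L\xi).
\end{aligned}
\end{equation}
All terms are finite, since $h\le KL$. At $T_c$ we have $B\,\E[Lc_L^p]<\lambda=1$. By continuity, for small $\eta$ the product $(1+\eta)^2B\,\E[Lc_L^p]$ stays below a constant smaller than one near $T_c$. Using also $c_L\ge\tanh K$, we conclude that
\begin{equation}
\E\psi(h)+\E\psi(x)+\E\psi(Y)\lesssim\E\psi(V\xi).
\label{moments}
\end{equation}

The choice $\psi=\min(y^3,y^p)$ bounds the right side of Eq.~(\ref{sandwich}). The choice $\psi=y^p$ shows that a sum of $k$ copies of $h$, or of $x$, has $p$th moment $\lesssim(k\xi)^p$. By the Paley-Zygmund inequality, such a sum exceeds half its mean with a probability bounded away from zero.

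Applied to $x$ at fixed $R$, this gives $\E\min(x^3,1)\gtrsim\E\min((R\xi)^3,1)$. Applied to $Y$ at fixed $L$, it gives the same bound with $L$ in place of $R$. Here we use Eq.~(\ref{philow}) and the fact that $x\ge h_1$ when $R\ge1$. Altogether,
\begin{equation}
\E\min\bigl((V\xi)^3,1\bigr)\lesssim\tau\xi\lesssim\E\min\bigl((V\xi)^3,(V\xi)^p\bigr).
\end{equation}
Since $\xi$ is bounded, the first inequality forces $\xi\to0$ as $\tau\to0$. Both outer expressions are then of order $\xi^3$ if $\E V^3<\infty$, of order $\xi^3\ln(1/\xi)$ if $a=3$, and of order $\xi^a$ if $a<3$.

Finally, $m=\E\tanh(h_1+\dots+h_D)$ is at most $\xi\,\E D$, and $m\gtrsim\xi$ by the Paley-Zygmund bound. We obtain
\begin{equation}
m\asymp
\begin{cases}
\tau^{1/2}, & \E V^3<\infty,\\
[\tau/\ln(1/\tau)]^{1/2}, & a=3,\\
\tau^{1/(a-1)}, & 1<a<3.
\end{cases}
\label{exponents}
\end{equation}

For cliques of a fixed size and $\Prob(D=k)\propto k^{-\gamma}$, we have $a=\gamma-2$. Equation (\ref{exponents}) then proves the exponent $1/(\gamma-3)$ for $3<\gamma<5$, predicted for weak clustering in Ref.~\cite{YGDM}. It coincides with that of tree-like networks \cite{DGM,Leone,DGH}.

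Now take $D=2$ and $q_L\propto L^{-\gamma}$ with $\gamma>2$. The degree $Q=L+L'$ again has a distribution of order $Q^{-\gamma}$. The local clustering coefficient is at least $(Q-2)/[2(Q-1)]$, so clustering is strong. The critical temperature is finite for every $\gamma>2$, even when $\langle Q^2\rangle$ diverges. Since $a=\gamma-1$, the magnetization exponent is $1/(\gamma-2)$ for $2<\gamma<4$ and $1/2$ for $\gamma>4$. For $2<\gamma\le5$, these networks thus behave differently from uncorrelated tree-like networks with the same degree exponent. Large cliques also correlate the degrees of neighbors, and we do not separate the two effects. For percolation, a change of exponents under strong clustering was found in Ref.~\cite{Cirigliano}.

\section{Application to real networks}
\label{real}

Motifs detected in a real network often share links. Equation (\ref{identity}) covers this case, because the lifting property allows $\widetilde G$ to have more links than it needs.

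Take any family of connected subgraphs as motifs. To each vertex $i$ assign a list of motifs containing $i$ that together contain all links at $i$. To each pair $(j,M)$ with $j\in M$ assign a list of motifs containing $j$ that together contain all links at $j$ outside $M$. Use the first list in Eq.~(\ref{estimate}) and the second in Eq.~(\ref{update}).

The iterations then compute the root magnetization of a hypertree built from these lists. Before the last generation, each of its vertices carries at least one copy of every link at its original. We designate one copy as the lift. Equation (\ref{upper}) therefore remains valid. This applies, for instance, to the clusters formed by a vertex and its neighbors, which were proposed as motifs in Ref.~\cite{YGDM}. We make no such claim for the scheme of Ref.~\cite{KCN}, whose neighborhoods need not meet the condition on the lists.

For a given network one can now enclose $m_i$ between two computable numbers. Any supersolution gives an upper bound. In particular, one may start from $h=+\infty$ and stop after any number of iterations, since the messages decrease and remain supersolutions. A lower bound is obtained by deleting links until a hypertree remains. The algorithm is exact on this hypertree, and the deletion can only reduce $m_i$. When the motifs share no links, Eq.~(\ref{hierarchy}) guarantees that merging them never loosens the converged upper bound.

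\section{Conclusion}
\label{conclusion}

We have determined the sign of the error of belief propagation with motifs for every Ising ferromagnet in nonnegative fields, and we have bounded its size from both sides in positive fields. The error is governed by the nearest small loop that the motifs do not contain. If such loops occur throughout a network, the true critical temperature is strictly below the predicted one. For hypertree-like random networks we proved the ordering criterion with motifs of unbounded size, and we found the magnetization exponent for both weakly and strongly clustered networks of cliques.

The two exponential rates in Eq.~(\ref{twosided}) differ, and the upper bound deteriorates as the field tends to zero. It therefore gives no information on the critical exponents of networks in which unresolved loops are dense. Our arguments also rely on nonnegative couplings and fields, and they do not extend to frustrated models.

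\begin{thebibliography}{99}

\bibitem{Pearl} J. Pearl, \emph{Probabilistic Reasoning in Intelligent Systems} (Morgan Kaufmann, San Mateo, 1988).

\bibitem{Yedidia} J. S. Yedidia, W. T. Freeman, and Y. Weiss, IEEE Trans. Inf. Theory \textbf{51}, 2282 (2005).

\bibitem{YGDM} S. Yoon, A. V. Goltsev, S. N. Dorogovtsev, and J. F. F. Mendes, Phys. Rev. E \textbf{84}, 041144 (2011); arXiv:1106.4925.

\bibitem{Newman} M. E. J. Newman, Phys. Rev. Lett. \textbf{103}, 058701 (2009).

\bibitem{Miller} J. C. Miller, Phys. Rev. E \textbf{80}, 020901(R) (2009).

\bibitem{Karrer} B. Karrer and M. E. J. Newman, Phys. Rev. E \textbf{82}, 066118 (2010).

\bibitem{KCN} A. Kirkley, G. T. Cantwell, and M. E. J. Newman, Sci. Adv. \textbf{7}, eabf1211 (2021).

\bibitem{Herrero} C. P. Herrero, \emph{Ising model in clustered scale-free networks}, arXiv:1509.02338.

\bibitem{DM} A. Dembo and A. Montanari, Ann. Appl. Probab. \textbf{20}, 565 (2010).

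\bibitem{Koehler} F. Koehler, \emph{Fast convergence of belief propagation to global optima: Beyond correlation decay}, arXiv:1905.09992.

\bibitem{DGH} S. Dommers, C. Giardin\`a, and R. van der Hofstad, Commun. Math. Phys. \textbf{328}, 355 (2014).

\bibitem{Krinsky} S. Krinsky, Phys. Rev. B \textbf{11}, 1970 (1975).

\bibitem{Siu} B. B. Siu, \emph{Upper Bounds on the Magnetization of Ferromagnetic Ising Models}, Ph.D. thesis, California Institute of Technology (1984).

\bibitem{Fisher} M. E. Fisher, Phys. Rev. \textbf{162}, 480 (1967).

\bibitem{SKZ} A. Saade, F. Krzakala, and L. Zdeborov\'a, \emph{Spectral bounds for the Ising ferromagnet on an arbitrary given graph}, arXiv:1609.08269.

\bibitem{ChenVasal} Y. Chen and D. Vasal, \emph{Convergence of generalized belief propagation algorithm on graphs with motifs}, arXiv:2112.06087.

\bibitem{Ruozzi} N. Ruozzi, \emph{The Bethe partition function of log-supermodular graphical models}, Advances in Neural Information Processing Systems \textbf{25} (2012).

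\bibitem{CR} M. Campanino and L. Russo, Ann. Probab. \textbf{13}, 478 (1985).

\bibitem{BS} I. Benjamini and O. Schramm, Electron. Commun. Probab. \textbf{1}, 71 (1996).

\bibitem{MS} S. Martineau and F. Severo, Ann. Probab. \textbf{47}, 4116 (2019).

\bibitem{LPS} Y. Liu, R. Panis, and G. Slade, \emph{The torus plateau for the high-dimensional Ising model}, arXiv:2405.17353.

\bibitem{Watanabe} Y. Watanabe, \emph{A covering conjecture for the first Lee-Yang zero of the ferromagnetic Ising model}, arXiv:2612.02542, Theorem 6.7.

\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. \textbf{8}, 478 (1967); \textbf{8}, 484 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. \textbf{9}, 466 (1968).

\bibitem{GHS} R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. \textbf{11}, 790 (1970).

\bibitem{Grimmett} G. Grimmett, \emph{The Random-Cluster Model} (Springer, Berlin, 2006).

\bibitem{Aizenman} M. Aizenman, Commun. Math. Phys. \textbf{86}, 1 (1982).

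\bibitem{Ott} S. Ott, Commun. Math. Phys. \textbf{374}, 1361 (2020).

\bibitem{DSS} J. Ding, J. Song, and R. Sun, Probab. Theory Relat. Fields \textbf{186}, 477 (2023).

\bibitem{DGM} S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. E \textbf{66}, 016104 (2002).

\bibitem{Leone} M. Leone, A. V\'azquez, A. Vespignani, and R. Zecchina, Eur. Phys. J. B \textbf{28}, 191 (2002).

\bibitem{Cirigliano} L. Cirigliano, Europhys. Lett. \textbf{152}, 31002 (2025).

\end{thebibliography}

\end{document}
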